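\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem*{thmd}{Theorem~D}
\newtheorem*{cora}{Corollary~A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\V{\mathrm{V}}
\newcommand\ADS{\textsf{\textup{ADS}}}
\newcommand\SCH{\textsf{\textup{SCH}}}
\newcommand\SSH{\textsf{\textup{SSH}}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\refl}{Refl}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}
\title{Cohen subsets, weak square and stationary reflection}
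\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs and Rinot proved that if $\lambda$ is singular, $\square^*_\lambda$ holds, and $\mu^{\cf(\lambda)}<\lambda$ for all $\mu<\lambda$,
then a Cohen subset of $\lambda^+$ produces a non-reflecting stationary subset of $E^{\lambda^+}_{\cf(\lambda)}$.
We remove the arithmetic hypothesis when $\cf(\lambda)$ is countable or weakly compact.
For the other cofinalities we reduce it to a pcf condition to which we know no counterexample.
At every singular $\lambda$, weak square alone makes the Cohen subset destroy simultaneous reflection.

For countable cofinality, $\pp(\lambda)>\lambda^+$ can take the place of weak square.
Consequently, Cohen-indestructible reflection at all successors of singular cardinals implies
Shelah's strong hypothesis and the failure of weak square at every singular cardinal.
\end{abstract}
\maketitle

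\section{Introduction}
Let $E^\kappa_\chi$ be the set of ordinals below $\kappa$ of cofinality $\chi$, and define $E^\kappa_{\le\chi}$ and $E^\kappa_{>\chi}$ similarly.
Let $\acc(x)$ be the set of nonzero $\delta\in x$ with $\sup(x\cap\delta)=\delta$.
The forcing that adds one Cohen subset of $\kappa$ is denoted by $\add(\kappa,1)$.

\begin{defn}[Reflection]
A set $S\subseteq\kappa$ \emph{reflects at} $\alpha\in E^\kappa_{>\omega}$ if $S\cap\alpha$ is stationary in $\alpha$.
It is \emph{non-reflecting} if there is no such $\alpha$.
We write $\refl(\theta,T)$ if any $\theta$ many stationary subsets of $T$ reflect at a common point.
\end{defn}

\begin{defn}[Weak square]\label{def:square}
A \emph{$C$-sequence over $\lambda^+$} assigns to each $\alpha\in\acc(\lambda^+)$ a club $C_\alpha\subseteq\alpha$ of order-type at most $\lambda$.
Given such a sequence and $\delta\in\acc(\lambda^+)$, put
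$$\mathcal C_\delta:=\{C_\alpha\cap\delta\mid \alpha\in\acc(\lambda^+),\ \sup(C_\alpha\cap\delta)=\delta\}.$$
The principle $\square^*_\lambda$ says that there is a $C$-sequence with $|\mathcal C_\delta|\le\lambda$ for all $\delta$.
\end{defn}

Weak square is compatible with a great deal of stationary reflection \cite[Theorem~12.1]{CFM01}.
However, such reflection may be fragile, as the following sharpening of a theorem from \cite{Rin10} shows.

\begin{fact}[Fuchs and Rinot, {\cite[Theorem~A]{FR18}}]\label{FR}
Let $\lambda$ be singular, with $\mu^{\cf(\lambda)}<\lambda$ for every $\mu<\lambda$.
Under $\square^*_\lambda$, the forcing $\add(\lambda^+,1)$ adds a non-reflecting stationary subset of $E^{\lambda^+}_{\cf(\lambda)}$.
\end{fact}

The proof of Fact~\ref{FR} passes through $\diamondsuit^*$, and the arithmetic hypothesis is used both to obtain and to destroy that principle.
We construct the non-reflecting set directly. All that remains of the hypothesis is the following.

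\begin{defn}[Tameness]
A singular cardinal $\lambda$ is \emph{tame} if there is a cofinal set $a\subseteq\lambda$ of regular cardinals above $\cf(\lambda)^+$, of order-type $\cf(\lambda)$,
such that $\cf(\prod(a\cap\mu),<)<\lambda$ for all $\mu<\lambda$.
\end{defn}

Every singular cardinal of countable or weakly compact cofinality is tame.
So is every singular $\lambda$ with $\lambda^{<\cf(\lambda)}=\lambda$, and this covers the cardinals of Fact~\ref{FR}.
See Lemma~\ref{tame}.

\begin{thma}
Suppose that $\lambda$ is a tame singular cardinal, for instance any singular cardinal of countable cofinality, and that $\square^*_\lambda$ holds.

Then $\add(\lambda^+,1)$ adds a non-reflecting set $S\subseteq E^{\lambda^+}_{\cf(\lambda)}$
that has stationary intersection with every ground model stationary subset of $E^{\lambda^+}_{\cf(\lambda)}$.
\end{thma}

Weak square itself can be replaced by other hypotheses.

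\begin{thmb}
Suppose that $\lambda$ is singular and that one of the following holds:
\begin{enumerate}
\item $\cf(\lambda)=\omega$ and $\pp(\lambda)>\lambda^+$;
\item $\cf(\lambda)>\omega$, $\lambda^{<\cf(\lambda)}=\lambda$, and $\ADS_\lambda$.
\end{enumerate}
Then $\add(\lambda^+,1)$ adds a non-reflecting stationary subset of $E^{\lambda^+}_{\cf(\lambda)}$.
\end{thmb}

\begin{remark}
The pseudopower $\pp(\lambda)$ is the supremum of the cofinalities of the ultraproducts $\prod c/U$.
Here $c$ is a cofinal set of $\cf(\lambda)$ many regular cardinals below $\lambda$, and $U$ contains no bounded set.
The principle $\ADS_\lambda$ provides cofinal sets $x_\delta\subseteq\lambda$ of order-type $\cf(\lambda)$, for $\delta<\lambda^+$,
such that for each $\alpha<\lambda^+$ the sets $x_\delta$ with $\delta<\alpha$ have pairwise disjoint tails.
It is a consequence of $\square^*_\lambda$ \cite[\S4]{CFM01}.
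\end{remark}

We have not been able to drop tameness from Theorem~A, and we do not know whether a singular cardinal can fail to be tame.
For $\aleph_{\omega_1}$ to fail, a countable set of regular cardinals below $\aleph_{\omega_1}$ would need to have a possible cofinality above $\aleph_{\omega_1}$.
To our knowledge, the consistency of this is open.
The next two results, however, apply to all singular cardinals.

\begin{thmc}
Suppose that $\lambda$ is singular and that $\square^*_\lambda$ holds.
Then $\add(\lambda^+,1)$ forces the failure of $\refl(\cf(\lambda),E^{\lambda^+}_{\le\cf(\lambda)})$.
\end{thmc}

Say that \emph{reflection is indestructible at} a singular cardinal $\mu$ if $\add(\mu^+,1)$ forces $\refl(1,E^{\mu^+}_{\cf(\mu)})$.
Shelah's strong hypothesis $\SSH$ states that $\pp(\mu)=\mu^+$ for all singular $\mu$.
It implies the singular cardinals hypothesis $\SCH$ \cite{She94}.

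\begin{cora}\leavevmode
\begin{enumerate}
\item If reflection is indestructible at a singular cardinal $\lambda$, and at all sufficiently large singular $\mu<\lambda$ of countable cofinality, then $\square^*_\lambda$ fails.
\item If reflection is indestructible at every singular cardinal of countable cofinality, then $\SSH$ holds, and hence so does $\SCH$.
\end{enumerate}
\end{cora}

In contrast to \cite[Corollary~A]{FR18}, this uses neither simultaneous reflection nor an arithmetic assumption.
Shelah \cite{She08} derived $\SCH$ from the reflection of stationary families of countable sets.
For sets of ordinals, reflection at $\lambda^+$ is consistent with the failure of $\SCH$ at $\lambda$ \cite{BHU24,PRS22}.

Finally, the cofinality in Theorem~A cannot be changed.

\begin{thmd}
Relative to a supercompact cardinal, it is consistent that $\square^*_\lambda$ holds for a strong limit cardinal $\lambda$ of countable cofinality,
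while $\add(\lambda^+,1)$ forces $\refl(1,E^{\lambda^+}_{>\omega})$.
\end{thmd}

\section{Cohen forcing vs. reflection}

We write $J_{<\rho}[c]$ for the ideal $\{d\subseteq c\mid\pcf(d)\subseteq\rho\}$.
Throughout, $\Omega$ is a large regular cardinal and $\lhd$ is a well-ordering of $H_\Omega$.

\begin{fact}[Shelah \cite{She94}; see \cite{AM10}]\label{pcf}
Let $c$ be a nonempty set of regular cardinals with $|c|<\min(c)$.
\begin{enumerate}
\item $\cf(\prod c,<)=\max\pcf(c)$.
If $c$ has no maximum, then every ultrafilter on $c$ containing no bounded set yields a cofinality above $\sup(c)$.
If $d\subseteq\pcf(c)$ and $|d|<\min(d)$, then $\pcf(d)\subseteq\pcf(c)$.
\item Fewer than $\rho$ members of $\prod c$ always have a bound modulo $J_{<\rho}[c]$.
For $\rho=\max\pcf(c)$, there is an increasing cofinal sequence of length $\rho$ in $\prod c/J_{<\rho}[c]$.
\item There are sets $B_\nu\subseteq c$, for $\nu\in\pcf(c)$, with $\max\pcf(B_\nu)=\nu$ and $\nu\notin\pcf(c\setminus B_\nu)$.
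The ideal $J_{<\rho}[c]$ is generated by the $B_\nu$ with $\nu<\rho$.
\item Every singular $\mu$ of uncountable cofinality has a club $e$ of cardinals, of order-type $\cf(\mu)$, with $\max\pcf\{\zeta^+\mid\zeta\in e\}=\mu^+$.
\end{enumerate}
\end{fact}

For the rest of this section, $\lambda$ is a singular cardinal, $\theta:=\cf(\lambda)$ and $\kappa:=\lambda^+$.

\begin{lemma}\label{tame}
If $\theta=\omega$, or $\lambda^{<\theta}=\lambda$, or $\theta$ is weakly compact, then $\lambda$ is tame.
\end{lemma}
\begin{proof}
In the first two cases, take any cofinal set $a$ of regular cardinals above $\theta^+$, of order-type $\theta$.
For a nonempty proper initial segment $c$ of $a$, the cardinal $\max\pcf(c)$ is regular and at most $\lambda^{<\theta}=\lambda$.
So it is below $\lambda$.

In the third case, let $\langle\mu_i\mid i<\theta\rangle$ enumerate a club in $\lambda$ of cardinals above $\theta$.
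For each regular uncountable $i<\theta$, Fact~\ref{pcf}(4) gives a club $e_i\subseteq i$ with $\max\pcf\{\mu_j^+\mid j\in e_i\}=\mu_i^+$.
By weak compactness, there is a club $e\subseteq\theta$ each of whose proper initial segments is an initial segment of some $e_i$.
Then $\{\mu_j^+\mid j\in e\}$ witnesses tameness.
\end{proof}

The next lemma is due to Shelah \cite[Chapter~II, 3.4]{She94}. We include a proof of the version that we need.

\begin{lemma}\label{narrow}
Let $b$ be an infinite set of regular cardinals with $|b|^+<\min(b)$.
There is a cofinal $F\subseteq\prod b$ such that $|\{f\restriction c\mid f\in F\}|\le\max\pcf(c)$ for every nonempty initial segment $c$ of $b$.
\end{lemma}
\begin{proof}
Put $\tau:=|b|^+$. Call $N$ \emph{suitable} if it is the union of a continuous chain $\langle N_\zeta\mid\zeta<\tau\rangle$
of elementary submodels of $(H_\Omega,\in,\lhd)$ of size $\tau$, with $\tau\cup\{b\}\subseteq N_0$ and $N_\zeta\in N_{\zeta+1}$.
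Write $\Ch_N(\nu):=\sup(N\cap\nu)$. For $c\subseteq b$, let
$$F_c:=\{\Ch_N\restriction c\mid N\text{ is suitable and }c\in N\}.$$
The family $F:=F_b$ is cofinal in $\prod b$, and each initial segment of $b$ belongs to every suitable $N$.
So it suffices to prove $|F_c|\le\rho$ for all nonempty $c\subseteq b$, where $\rho:=\max\pcf(c)$. We use induction on $\rho$.

Put $J:=J_{<\rho}[c]$. Take the $\lhd$-least increasing cofinal sequence $\langle f_\beta\mid\beta<\rho\rangle$ in $\prod c/J$,
and the $\lhd$-least $\subseteq$-cofinal $\mathcal J\subseteq J$ of size at most $\rho$.
For $\alpha\in E^\rho_\tau$ and $\nu\in c$, let $h_\alpha(\nu)$ be the least value of $\sup_{\beta\in e}f_\beta(\nu)$ over all clubs $e\subseteq\alpha$ of order-type $\tau$.
As $|c|<\tau$, a single club attains all these minima, and so does each of its subclubs.

Let $N$ be suitable with $c\in N$, and put $\alpha:=\Ch_N(\rho)\in E^\rho_\tau$.
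Since $N$ contains a club in $\alpha$, the minima are attained by a club $e\subseteq N$. Hence $h_\alpha\le\Ch_N$ on $c$.
Fix $\zeta<\tau$ such that, for $\nu\in c$, $h_\alpha(\nu)<\Ch_N(\nu)$ implies $h_\alpha(\nu)<\Ch_{N_\zeta}(\nu)$.
By elementarity, there are $\beta\in e$ and $d\in\mathcal J\cap N$ such that $\Ch_{N_\zeta}<f_\beta$ on $c\setminus d$.
As $f_\beta\le h_\alpha$, we get $\Ch_N=h_\alpha$ on $c\setminus d$.
Thus $\Ch_N\restriction c$ is determined by $\alpha$, $d$ and a member of $F_d$.
By the induction hypothesis, there are at most $\rho$ possibilities.
\end{proof}

We realize $\add(\kappa,1)$ as the set $\mathbb P$ of all functions from an ordinal below $\kappa$ into $\lambda+1$, ordered by extension.
The generic function is denoted by $g$.

Recall that $T\subseteq\kappa$ belongs to the approachability ideal $I[\kappa]$ if there is a sequence $\langle z_\xi\mid\xi<\kappa\rangle$ with the following property.
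Every $\delta\in T$ in some club has a cofinal subset of order-type $\cf(\delta)$ whose proper initial segments are all in $\{z_\xi\mid\xi<\delta\}$.
The set $E^\kappa_\omega$ is always in $I[\kappa]$, and $\square^*_\lambda$ implies $\kappa\in I[\kappa]$; see \cite{Eis10}.

Our main tool is a tree of conditions, as in \cite[\S2]{FR18}, where the idea is traced to Devlin and Silver.
The new feature is that different successors of a node take the value $\lambda$ only inside disjoint intervals.

\begin{lemma}\label{tree}
Let $\rho\le\theta$ be a nonzero limit ordinal, and let $\lambda_i\le\lambda$ be infinite cardinals for $i<\rho$.
Let $F\subseteq\prod_{i<\rho}\lambda_i$ be nonempty, with $U_i:=\{f\restriction i\mid f\in F\}$ of size at most $\lambda$ for all $i<\rho$.
Suppose that $p\in\mathbb P$ forces $\dot D$ to be a club in $\kappa$.

Then there are an increasing continuous sequence $\langle\beta_i\mid i<\rho\rangle$ with supremum $\delta<\kappa$,
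pairwise disjoint intervals $I_{i,\eta}\subseteq(\beta_i,\beta_{i+1})$ for $i<\rho$ and $\eta<\lambda_i$,
and conditions $q_f\supseteq p$ with domain $\delta$ for $f\in F$, such that for all $f\in F$ and $i<\rho$:
\begin{enumerate}
\item $q_f\Vdash\delta\in\dot D$;
\item $q_f(\beta_i)=f(i)$;
\item $\{\xi\in[\beta_i,\beta_{i+1})\mid q_f(\xi)=\lambda\}$ is a nonempty subset of $I_{i,f(i)}$.
\end{enumerate}
If $\rho=\theta$ and $T\subseteq E^\kappa_\theta$ is a stationary set in $I[\kappa]$, then we can arrange that $\delta\in T$.
\end{lemma}
\begin{proof}
Let $\langle\gamma_i\mid i<\rho\rangle$ be any sequence of ordinals below $\kappa$.
By recursion on $i<\rho$, we define $\beta_i$ and conditions $p_s$ with domain $\beta_i$, for $s\in U_i$. All choices are $\lhd$-least.

$\blacktriangleright$ Put $p_\emptyset:=p$ and $\beta_0:=\dom(p)$.

$\blacktriangleright$ At a limit $i$, put $\beta_i:=\sup_{j<i}\beta_j$ and $p_s:=\bigcup_{j<i}p_{s\restriction j}$.

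$\blacktriangleright$ To pass from $i$ to $i+1$, we build an increasing continuous sequence $\langle\varepsilon_\eta\mid\eta\le\lambda_i\rangle$,
starting with $\varepsilon_0:=\max\{\beta_i,\gamma_i\}+1$.
Suppose that $\varepsilon_\eta$ is known and $\eta<\lambda_i$.
For each $s\in U_i$, extend $p_s$ by the value $\eta$ at $\beta_i$, by zeros on $(\beta_i,\varepsilon_\eta)$, and by the value $\lambda$ at $\varepsilon_\eta$.
Extend further to a condition $r_{s,\eta}$ that forces some ordinal in $(\varepsilon_\eta,\dom(r_{s,\eta}))$ into $\dot D$.
Let $\varepsilon_{\eta+1}:=\sup_{s\in U_i}\dom(r_{s,\eta})$, which is below $\kappa$ since $|U_i|\le\lambda$.
Put $I_{i,\eta}:=[\varepsilon_\eta,\varepsilon_{\eta+1})$.
At the end, put $\beta_{i+1}:=\varepsilon_{\lambda_i}$.
For $s{}^\smallfrown\langle\eta\rangle\in U_{i+1}$, obtain $p_{s{}^\smallfrown\langle\eta\rangle}$ by padding $r_{s,\eta}$ with zeros up to $\beta_{i+1}$.

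Now let $q_f:=\bigcup_{i<\rho}p_{f\restriction i}$. Clauses (2) and (3) hold by construction.
Clause~(1) holds because $q_f$ forces that $\dot D$ meets every interval $(\beta_i,\beta_{i+1})$.

For the last assertion, take $M\prec(H_\Omega,\in,\lhd)$ with $\lambda<M\cap\kappa\in T$,
containing all the data of the lemma and witnesses to $T\in I[\kappa]$.
There is a sequence $\langle\gamma_i\mid i<\theta\rangle$ cofinal in $M\cap\kappa$ whose proper initial segments are in $M$. Run the construction with this sequence.
Each $\beta_i$ is definable from $\langle\gamma_j\mid j<i\rangle$ and the data, so it lies in $M$.
As $\gamma_i<\beta_{i+1}$ for all $i$, we obtain $\delta=M\cap\kappa$.
\end{proof}

Call a $C$-sequence over $\kappa$ \emph{short} if all its clubs have order-type below $\lambda$. Short $C$-sequences exist because $\lambda$ is singular.
Moreover, if $\square^*_\lambda$ holds, then it has a short witness.
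Indeed, fix a club $e\subseteq\lambda$ of order-type $\theta$, and replace each $C_\alpha$ of order-type $\lambda$ by the set of its $\eta$-th elements for $\eta\in e$.
Each member of the new $\mathcal C_\delta$ either belongs to the old one or is the thinning of a member of the old one.

\begin{defn}\label{def:A}
Fix a short $C$-sequence.
Fix also an increasing sequence $\langle\nu_i\mid i<\theta\rangle$ of cardinals converging to $\lambda$, and injections $j_\gamma:\gamma\to\lambda$ for $\gamma<\kappa$. Put
$$A_i(C):=\bigcup_{\gamma\in C}j_\gamma^{-1}[\nu_i]\quad\text{and}\quad\mathcal A_\delta:=\{A_i(C)\mid i<\theta,\ C\in\mathcal C_\delta\}.$$
Thus $\mathcal A_\delta\subseteq[\delta]^{<\lambda}$ and $|\mathcal A_\delta|\le\theta\cdot|\mathcal C_\delta|$.
A set $A\in\mathcal A_\delta$ \emph{catches $Z$ at $\delta$} if $\sup(A\cap Z)=\delta$. For $Z\subseteq\kappa$, let
$$S(Z):=\{\delta\in E^\kappa_\theta\mid\sup(Z\cap\delta)=\delta\text{ and no }A\in\mathcal A_\delta\text{ catches }Z\text{ at }\delta\}.$$
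\end{defn}

The following isolates the mechanism behind Rinot's theorem \cite{Rin10} that weak square and reflection together yield $\clubsuit^*$.

\begin{lemma}\label{catch}
In $\V[g]$, let $Z\subseteq\kappa$, and let $\alpha\in\acc(\kappa)$ satisfy $\sup(Z\cap\alpha)=\alpha$.
\begin{enumerate}
\item If $\cf(\alpha)\ne\theta$, then some $A\in\mathcal A_\alpha$ catches $Z$ at $\alpha$.
\item If $\cf(\alpha)>\omega$ and $A\in\mathcal A_\alpha$ catches $Z$ at $\alpha$, then for club many $\delta<\alpha$, some $A'\in\mathcal A_\delta$ with $A'\subseteq A$ catches $Z$ at $\delta$.
\end{enumerate}
Consequently, $S(Z)$ is non-reflecting for every $Z\subseteq\kappa$.
\end{lemma}
\begin{proof}
(1) The sets $A_i(C_\alpha)$, for $i<\theta$, increase and cover $\alpha$.
Take a cofinal subset of $Z\cap\alpha$ of order-type $\cf(\alpha)$. As $\cf(\alpha)\neq\theta$, a single $A_i(C_\alpha)$ contains $\cf(\alpha)$ many of its points.

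(2) Write $A=A_i(C)$ with $C\in\mathcal C_\alpha$.
For each $\gamma<\alpha$, pick $\gamma'\in C$ such that $j_{\gamma'}^{-1}[\nu_i]$ contains a point of $Z$ above $\gamma$.
If $\delta<\alpha$ is a nonzero ordinal closed under $\gamma\mapsto\gamma'$, then $C\cap\delta\in\mathcal C_\delta$, and $A_i(C\cap\delta)$ catches $Z$ at $\delta$.

Finally, if $S(Z)$ reflected at some $\alpha$, then $\cf(\alpha)>\theta$ and $\sup(Z\cap\alpha)=\alpha$.
By (1) and (2), a club in $\alpha$ would be disjoint from $S(Z)$.
\end{proof}

\begin{lemma}\label{main}
Suppose that $a$ witnesses the tameness of $\lambda$, and that $\chi\ge\lambda$ is a cardinal such that:
\begin{enumerate}
\item $\max\pcf(c)>\chi$ for every cofinal $c\subseteq a$;
\item some short $C$-sequence has $|\mathcal C_\delta|\le\chi$ for all $\delta$.
\end{enumerate}
Use that $C$-sequence in Definition~\ref{def:A}, and in $\V[g]$ put $Z:=\{\xi<\kappa\mid g(\xi)=\lambda\}$.
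Then $S(Z)\cap T$ is stationary for every ground model stationary $T\subseteq E^\kappa_\theta$ in $I[\kappa]^{\V}$.
\end{lemma}
\begin{proof}
Suppose that $p$ forces $\dot D$ to be a club. Let $\langle\lambda_i\mid i<\theta\rangle$ be the increasing enumeration of $a$, and identify $\prod a$ with $\prod_{i<\theta}\lambda_i$.
Take $F$ from Lemma~\ref{narrow} for $b:=a$.
By tameness, Lemma~\ref{tree} applies to $F$. Fix its output, with $\delta\in T$.

For $A\in\mathcal A_\delta$, let $h_A(i):=0$ if $|A|\ge\lambda_i$, and otherwise let
$$h_A(i):=\sup\{\eta<\lambda_i\mid A\cap I_{i,\eta}\ne\emptyset\}.$$
The intervals are pairwise disjoint and $\lambda_i$ is regular, so $h_A\in\prod a$.
By (2), there are at most $\chi$ of these functions. By (1), all members of $J_{<\chi^+}[a]$ are bounded.
So Fact~\ref{pcf}(2) and the cofinality of $F$ give an $f\in F$ that eventually exceeds each $h_A$.

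Let $g\supseteq q_f$ be generic, and let $A\in\mathcal A_\delta$.
For all large $i$, we have $|A|<\lambda_i$ and $h_A(i)<f(i)$, so that $A\cap I_{i,f(i)}=\emptyset$.
By Lemma~\ref{tree}(3), $Z\cap\delta$ is cofinal in $\delta$, while $A\cap Z$ is bounded in $\delta$.
Thus $q_f$ forces that $\delta\in\dot D\cap S(Z)\cap T$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Apply Lemma~\ref{main} with $\chi:=\lambda$.
Its first hypothesis holds by Fact~\ref{pcf}(1), and its second by $\square^*_\lambda$.
As $\kappa\in I[\kappa]$, the conclusion covers every stationary $T\subseteq E^\kappa_\theta$.
By Lemma~\ref{catch}, $S(Z)$ is non-reflecting.
\end{proof}

Gitik and Rinot \cite{GR12} related the failure of $\SSH$ to the failure of a guessing principle of D\v zamonja and Shelah, and the first part of the next proof is in that spirit.
The second part is a pressing-down argument, akin to the one used in \cite[\S4]{CFM01} for families of countable sets.

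\begin{proof}[Proof of Theorem~B]
(1) Fix a countable set $c$ of regular cardinals above $\omega_1$, and an ultrafilter $U$ on $c$, witnessing $\pp(\lambda)>\lambda^+$.
If $\lambda^+\in\pcf(c)$, then $B_{\lambda^+}\notin U$. So we may remove $B_{\lambda^+}$ and assume that $\lambda^+\notin\pcf(c)$.
Let $a\subseteq c$ be cofinal of order-type $\omega$.
Then $a$ witnesses tameness, and every cofinal subset of $a$ has a possible cofinality above $\lambda^+$.
Trivially, any short $C$-sequence has $|\mathcal C_\delta|\le\lambda^+$ for all $\delta$.
Apply Lemma~\ref{main} with $\chi:=\lambda^+$ and $T:=E^\kappa_\omega$, and then Lemma~\ref{catch}.

(2) Let $\langle x_\delta\mid\delta<\kappa\rangle$ witness $\ADS_\lambda$, and let $f_\delta:\theta\to\lambda$ enumerate $x_\delta$ increasingly.
In $\V[g]$, let $S$ be the set of $\delta\in E^\kappa_\theta$ for which some increasing continuous sequence $\langle\beta^\delta_i\mid i<\theta\rangle$ with supremum $\delta$
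satisfies $g(\beta^\delta_i)=f_\delta(i)$ for all $i<\theta$.

As $\lambda^{<\theta}=\lambda$, Lemma~\ref{tree} applies to $F:={}^\theta\lambda$ and any $p$ and $\dot D$.
For the resulting $\delta$, the condition $q_{f_\delta}$ forces $\delta$ into $\dot D\cap S$. So $S$ is stationary.

Suppose that $S$ reflects at $\alpha$. Fix a club $e\subseteq\alpha$ of order-type $\cf(\alpha)$, and pairwise disjoint tails $y_\delta\subseteq x_\delta$ for $\delta<\alpha$.
Let $\delta\in S\cap\acc(e)$. Since $\theta>\omega$, cofinally many of the $\beta_i^\delta$ belong to $e$.
So there is $\beta(\delta)\in e\cap\delta$ with $g(\beta(\delta))\in y_\delta$.
By Fodor's lemma, $\beta(\delta)=\beta(\delta')$ for some $\delta\neq\delta'$. This contradicts $y_\delta\cap y_{\delta'}=\emptyset$.
\end{proof}

Without tameness, we can still escape all the members of $\mathcal A_\delta$ below a prescribed size, by letting $\delta$ have smaller cofinality.

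\begin{proof}[Proof of Theorem~C]
The forcing $\add(\kappa,1)$ is equivalent to a two-step iteration of itself, and the first step forces $2^\lambda=\kappa$ and preserves $\square^*_\lambda$.
So we may assume that there is a bijection $\pi:\kappa\to\mathbb P$.
Use a short witness to $\square^*_\lambda$ in Definition~\ref{def:A}.

In $\V[g]$, let $y(\gamma):=\pi^{-1}(g\restriction\gamma)$ and $Y:=y[\kappa]$.
Let $D_0$ be the club of all $\delta\in\acc(\kappa)$ such that $\sup(Y\cap\delta)=\delta$ and $\sup(y[\gamma])<\delta$ for every $\gamma<\delta$.
For a cardinal $\nu<\lambda$, put
$$S_\nu:=\{\delta\in D_0\cap E^\kappa_{\le\theta}\mid\text{no }A\in\mathcal A_\delta\text{ with }|A|\le\nu\text{ catches }Y\text{ at }\delta\}.$$

\begin{claim} $S_\nu$ is stationary for every $\nu<\lambda$.\end{claim}
\begin{proof}
Suppose that $p$ forces $\dot D$ to be a club contained in $D_0$.
Take a set of regular cardinals above $\max\{\nu,\theta^+\}$ that is cofinal in $\lambda$ and has order-type $\theta$.
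Let $b$ be its shortest initial segment with $\max\pcf(b)>\lambda$, and let $\langle\lambda_i\mid i<\rho\rangle$ enumerate $b$ increasingly.
Then $\rho\le\theta$ is a limit ordinal, and Lemma~\ref{tree} applies to the family $F$ that Lemma~\ref{narrow} gives for $b$.
Fix its output, and note that $\cf(\delta)\le\theta$.

For $A\in\mathcal A_\delta$ with $|A|\le\nu$, define $h_A\in\prod_{i<\rho}\lambda_i$ by
$$h_A(i):=\sup\bigl(\{\pi(\xi)(\beta_i)\mid\xi\in A,\ \beta_i\in\dom(\pi(\xi))\}\cap\lambda_i\bigr).$$
There are at most $\lambda$ such functions, whereas $\cf(\prod b,<)>\lambda$.
So there is $f\in F$ such that for each of these sets $A$, some $i<\rho$ satisfies $h_A(i)<f(i)$.

Let $g\supseteq q_f$ be generic, and let $A$ and $i$ be as above.
If $y(\gamma)\in A$ and $\gamma>\beta_i$, then $f(i)=g(\beta_i)=\pi(y(\gamma))(\beta_i)\le h_A(i)$, which is false.
Hence $A\cap Y\subseteq y[\beta_i+1]$, and this set is bounded in $\delta$ because $\delta\in D_0$.
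So $q_f$ forces that $\delta\in\dot D\cap S_\nu$.
\end{proof}

If $S(Y)$ is stationary, then we are done by Lemma~\ref{catch}.
Otherwise, fix a club $D_1\subseteq D_0$ disjoint from $S(Y)$.
Suppose that the stationary sets $S_{\nu_i}\cap D_1$, for $i<\theta$, all reflect at $\alpha$. Then $\alpha\in D_1$, so some $A\in\mathcal A_\alpha$ catches $Y$ at $\alpha$.
This follows from Lemma~\ref{catch}(1) if $\cf(\alpha)\ne\theta$, and from $\alpha\notin S(Y)$ if $\cf(\alpha)=\theta$.
Pick $i<\theta$ with $|A|\le\nu_i$. By Lemma~\ref{catch}(2), $S_{\nu_i}$ does not reflect at $\alpha$, a contradiction.
\end{proof}

\begin{remark}
At $\lambda=\aleph_{\omega_1}$, removing tameness from Theorem~A would take a different method.
If this $\lambda$ is not tame, then by \cite[Theorem~2.3]{She00}, for every tree with $\lambda$ nodes and $\omega_1$ levels there are $\lambda$ many sets of size $\aleph_1$
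such that each cofinal branch is contained in one of them.
So the branches of a tree as in Lemma~\ref{tree} cannot escape an arbitrary family of $\lambda$ small sets.
\end{remark}

\section{An application: indestructible reflection and \texorpdfstringSSH}

A failure of tameness produces smaller cardinals to which Theorem~B applies.
To see this, we use Shelah's pcf version of Silver's theorem \cite[Chapter~II]{She94}, in the following local form.

\begin{lemma}\label{silver}
Let $c$ be a set of regular cardinals with $|c|<\min(c)$ and $\max\pcf(c)>\sup(c)^+$.
Then $\pp(\mu)>\mu^+$ for some $\mu$ of countable cofinality with $\min(c)<\mu\le\sup(c)$.
\end{lemma}
\begin{proof}
Among the sets $d\subseteq c$ with $\max\pcf(d)>\sup(d)^+$, choose one for which $\mu:=\sup(d)$ is least.
Then $d$ has no maximum, since otherwise we could remove finitely many top elements and lower the supremum.
If $\mu^+\in\pcf(d)$, remove the generator $B_{\mu^+}$ from $d$. This does not change $\max\pcf(d)$, so by minimality it does not change $\mu$.
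Thus there is a cofinal $b\subseteq d$ of order-type $\cf(\mu)$ with $\mu^+\notin\pcf(b)$.

Suppose that $\cf(\mu)>\omega$.
By minimality, $\max\pcf(b\cap\zeta)=\zeta^+$ for every limit point $\zeta<\mu$ of $b$. So $\pcf(b)$ contains $\zeta^+$ for club many $\zeta<\mu$.
Clauses (4) and (1) of Fact~\ref{pcf} now give $\mu^+\in\pcf(b)$, a contradiction.
Hence $\cf(\mu)=\omega$, and any nonprincipal ultrafilter on $b$ witnesses $\pp(\mu)>\mu^+$.
\end{proof}

\begin{proof}[Proof of Corollary~A]
(1) Suppose that $\square^*_\lambda$ holds. By Theorem~A, $\lambda$ is not tame.
So for every $\nu<\lambda$, there is a bounded set $c\subseteq(\nu,\lambda)$ of regular cardinals with $|c|<\min(c)$ and $\max\pcf(c)>\lambda$.
By Lemma~\ref{silver}, $\pp(\mu)>\mu^+$ for cofinally many $\mu<\lambda$ of countable cofinality.
By Theorem~B, reflection is not indestructible at any of them.

(2) By Theorem~B, $\pp(\mu)=\mu^+$ for every singular $\mu$ of countable cofinality. Lemma~\ref{silver} extends this to all singular $\mu$.
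\end{proof}

It remains to discuss the optimality of the cofinality in Theorem~A.
Smaller cofinalities are ruled out by known results.
Martin's Maximum is consistent with $\square^*_{\aleph_{\omega_1}}$ \cite{CM11} and is preserved by $\add(\aleph_{\omega_1+1},1)$ \cite{Lar00},
and it implies that all stationary subsets of $E^{\aleph_{\omega_1+1}}_\omega$ reflect.

For larger cofinalities, we use Prikry forcing.
Reflecting a set by means of the conditions with a fixed stem is an idea from \cite[\S11]{CFM01}.
Orderings of names similar to those below appear in \cite{PRS22,Ore26}.

\begin{proof}[Proof of Theorem~D]
By \cite{Lav78}, we may assume that $\lambda$ is supercompact and remains so after any ${<}\lambda$-directed closed forcing.
Put $\kappa:=\lambda^+$, and let $\mathbb R$ be Prikry forcing with a normal measure $W$ on $\lambda$.
As $\lambda^{<\lambda}=\lambda$, the principle $\square^*_\lambda$ holds in $\V$.
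Since $\mathbb R$ preserves cardinals and adds no bounded subsets of $\lambda$,
in $\V^{\mathbb R}$ the cardinal $\lambda$ is a strong limit of countable cofinality and $\square^*_\lambda$ still holds.

Let $\dot{\mathbb P}$ name the Cohen forcing of $\V^{\mathbb R}$, in the form used in Section~2.
Let $\dot S$ be an $\mathbb R*\dot{\mathbb P}$-name for a non-reflecting subset of $E^\kappa_{>\omega}$. We show that $\dot S$ is forced to be nonstationary.

For a stem $t$, let $\mathbb A_t$ be the set of canonical $\mathbb R$-names for elements of $\dot{\mathbb P}$,
where $\tau\le_t\sigma$ iff $(t,X)\Vdash\tau\supseteq\sigma$ for some $X\in W$.
As $W$ is $\lambda$-complete, $\mathbb A_t$ is ${<}\lambda$-directed closed.
Let $\dot S_t$ be an $\mathbb A_t$-name for the set of $\delta<\kappa$ such that $((t,X),\tau)\Vdash\delta\in\dot S$ for some $X\in W$ and some $\tau$ in the generic filter.

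\begin{claim} $\mathbb A_t$ forces that $\dot S_t$ is nonstationary in the ordinal $\kappa$.\end{claim}
\begin{proof}
Suppose that $H$ is $\mathbb A_t$-generic and $S_t$ is stationary in $\V[H]$.
There, $\lambda$ is supercompact and $\cf(\kappa)\ge\lambda$.
The elements of $S_t$ have cofinality below $\lambda$, since ordinals of ground model cofinality $\lambda$ have countable cofinality in $\V^{\mathbb R}$.
By supercompactness, $S_t$ reflects at some $\alpha<\kappa$ with $\omega<\cf(\alpha)<\lambda$.

Take a club $e\subseteq\alpha$ in $\V$ of order-type $\cf(\alpha)$, and put $x:=S_t\cap e$.
Both $x$ and a sequence of witnesses for its elements belong to $\V$.
By directed closure and the completeness of $W$, a single condition $((t,X),\tau)$ forces $x\subseteq\dot S$.
As $\mathbb R*\dot{\mathbb P}$ adds no bounded subsets of $\lambda$, this condition forces $\dot S$ to reflect at $\alpha$. This is a contradiction.
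\end{proof}

For each stem $t$, fix an $\mathbb A_t$-name $\dot D_t$ for a club in $\kappa$ disjoint from $\dot S_t$.
Call a name $\tau$ \emph{$(\gamma,\gamma')$-good} if $\tau\Vdash_{\mathbb A_t}\dot D_t\cap(\gamma,\gamma')\ne\emptyset$ for every stem $t$.

\begin{claim}
For every name $\sigma$ and every $\gamma<\kappa$, there are $\gamma'<\kappa$ and a $(\gamma,\gamma')$-good $\tau$ with $\Vdash_{\mathbb R}\sigma\subseteq\tau$.
\end{claim}
\begin{proof}
List the stems in order-type $\lambda$. Starting from $\sigma$, we build a chain of names that is forced by the trivial condition to be increasing, taking unions at limits.
Suppose that we have reached $\sigma_0$ and the next stem is $t$.
Pick $\sigma_1\le_t\sigma_0$, as witnessed by $X$, that forces some ordinal $\gamma_t>\gamma$ into $\dot D_t$.
Let the next name evaluate to $\sigma_1$ if $(t,X)$ is in the generic filter, and to $\sigma_0$ otherwise. This name is $\le_t\sigma_1$.
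Finally, let $\tau$ name the union of the chain, and take $\gamma'<\kappa$ above every $\gamma_t$.
\end{proof}

Let $G$ be $\mathbb R$-generic, and let $g$ be a Cohen generic function over $\V[G]$.
By density, for each $\gamma<\kappa$ there are $\gamma'<\kappa$ and a $(\gamma,\gamma')$-good name $\tau_\gamma$ with $\tau_\gamma^G\subseteq g$.
Let $D$ be the club of nonzero closure points of $\gamma\mapsto\gamma'$, and suppose that $\delta\in D\cap S$.

Choose a name $\tau$ for an initial segment of $g$ so long that it extends $\tau_\gamma^G$ for all $\gamma<\delta$,
and $(r,\tau)\Vdash\delta\in\dot S$ for some $r\in G$.
For each $\gamma<\delta$, pick $r_\gamma\le r$ in $G$ forcing $\tau_\gamma\subseteq\tau$.
Only countably many stems occur in $G$, and $\cf(\delta)>\omega$. So there is a stem $t$ shared by $r_\gamma$ for cofinally many $\gamma<\delta$.
For these $\gamma$ we have $\tau\le_t\tau_\gamma$, and therefore $\tau\Vdash_{\mathbb A_t}\delta\in\dot D_t$.
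On the other hand, any such $r_\gamma$ witnesses that $\tau\Vdash_{\mathbb A_t}\delta\in\dot S_t$.
This contradiction shows that $D\cap S=\emptyset$.
\end{proof}

\begin{thebibliography}{CFM01}
\bibitem[AM10]{AM10}
Uri Abraham and Menachem Magidor.
Cardinal arithmetic.
In \emph{Handbook of set theory}, pages 1149--1227. Springer, 2010.

\bibitem[BHU24]{BHU24}
Omer Ben-Neria, Yair Hayut, and Spencer Unger.
Stationary reflection and the failure of the SCH.
\emph{J. Symbolic Logic}, 89, 2024. arXiv:1908.11145.

\bibitem[CFM01]{CFM01}
James Cummings, Matthew Foreman, and Menachem Magidor.
Squares, scales and stationary reflection.
\emph{J. Math. Log.}, 1(1):35--98, 2001.

\bibitem[CM11]{CM11}
James Cummings and Menachem Magidor.
Martin's maximum and weak square.
\emph{Proc. Amer. Math. Soc.}, 139(9):3339--3348, 2011.

\bibitem[Eis10]{Eis10}
Todd Eisworth.
Successors of singular cardinals.
In \emph{Handbook of set theory}, pages 1229--1350. Springer, 2010.

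\bibitem[FR18]{FR18}
Gunter Fuchs and Assaf Rinot.
Weak square and stationary reflection.
\emph{Acta Math. Hungar.}, 155(2):393--405, 2018.

\bibitem[GR12]{GR12}
Moti Gitik and Assaf Rinot.
The failure of diamond on a reflecting stationary set.
\emph{Trans. Amer. Math. Soc.}, 364(4):1771--1795, 2012.

\bibitem[Lar00]{Lar00}
Paul Larson.
Separating stationary reflection principles.
\emph{J. Symbolic Logic}, 65(1):247--258, 2000.

\bibitem[Lav78]{Lav78}
Richard Laver.
Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing.
\emph{Israel J. Math.}, 29(4):385--388, 1978.

\bibitem[Ore26]{Ore26}
Inbar Oren.
Stationary reflection using ancestrally forced conditions.
arXiv:2607.28350, 2026.

\bibitem[PRS22]{PRS22}
Alejandro Poveda, Assaf Rinot, and Dima Sinapova.
Sigma-Prikry forcing II: Iteration scheme.
\emph{J. Math. Log.}, 22(3), 2022.

\bibitem[Rin10]{Rin10}
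Assaf Rinot.
A relative of the approachability ideal, diamond and non-saturation.
\emph{J. Symbolic Logic}, 75(3):1035--1065, 2010.

\bibitem[She94]{She94}
Saharon Shelah.
\emph{Cardinal arithmetic}, volume~29 of \emph{Oxford Logic Guides}.
Oxford University Press, 1994.

\bibitem[She00]{She00}
Saharon Shelah.
Applications of PCF theory.
\emph{J. Symbolic Logic}, 65(4):1624--1674, 2000. Numbering as in arXiv:math/9804155.

\bibitem[She08]{She08}
Saharon Shelah.
Reflection implies SCH.
\emph{Fund. Math.}, 198(2):95--111, 2008.
\end{thebibliography}
\end{document}
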